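\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\HH{{\mathbb H}}
\def\ZZ{{\mathbb Z}}
\def\Ccal{{\mathcal C}}
\def\Vcal{{\mathcal V}}
\def\stab{\operatorname{Stab}}
\def\tr{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Closed quasi-Fuchsian surfaces]{Cusped hyperbolic 3-manifolds contain closed quasi-Fuchsian surfaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that every cusped hyperbolic $3$-manifold contains a closed, immersed, quasi-Fuchsian surface. It uses neither conservative subgroup separability nor the gluing of convex manifolds.
\end{abstract}

\maketitle

A hyperbolic $3$-manifold is {\em cusped} if it is complete, non-compact and of finite volume. The purpose of this paper is to simplify the proof of a theorem of Masters and Zhang \cite{MZ1}, \cite{MZ2}.

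\begin{theorem}\label{main}
For every cusped hyperbolic $3$-manifold $M$ there are a closed, orientable surface $S$ of genus at least $2$ and an immersion $S\longrightarrow M$ that maps $\pi_1S$ isomorphically onto a quasi-Fuchsian subgroup of $\pi_1M$.
\end{theorem}

The closed surfaces found earlier by Cooper, Long and Reid \cite{CLR} carry parabolics, so they are not QF ({\em quasi-Fuchsian}). Baker and Cooper \cite{BC3} gave a second proof of (\ref{main}), and theirs is the closest to ours. Cooper and Futer \cite{CF}, and Kahn and Wright \cite{KW}, obtained stronger conclusions by building on the work of Kahn and Markovic \cite{KM}.

As in \cite{MZ2} and \cite{BC3}, we start from two embedded QF surfaces $F_1,F_2$ that have different slopes in every cusp, glue finite covers of them together, and add covers of the cusps. However, we do not thicken the surfaces. They are glued along a single copy of the compact $1$-manifold $J=F_1\cap F_2$. A short path in the resulting space sees at most two sheets of surface, and it follows that the space embeds in a covering space of $M$. We call its image a {\em scaffold} (\ref{scaffold}). The closed QF surface is found by compressing the boundary of a neighborhood of the scaffold.

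In order to add the cusps we need a finite cover of $F_i$ in which each boundary circle contains exactly one endpoint of $J$. This is supplied by the {\em completion theorem} (\ref{completion}). The idea is that regluing a cover over a single handle permits any rearrangement of its boundary arcs, subject only to parity, because every even permutation is a commutator. This one step replaces both the conservative separability theorem of \cite{BC2} and the spider theorem of \cite{BC3}.

Section (\ref{compare}) records what has been borrowed from the earlier proofs and what has been removed.

\section{Scaffolds}

This section defines scaffolds and reduces (\ref{main}) to their existence. The theorem passes from a finite cover of $M$ to $M$, so we assume that $M=\HH^3/\Gamma$ is orientable. Write $M=M^c\cup\Vcal$, where $\Vcal$ is a union of disjoint closed horocusps and $M^c$ is a compact manifold bounded by the Euclidean tori $\partial\Vcal$. The {\em vertical} direction in a cusp is the one orthogonal to the horospheres.

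A {\em QF group} is a Kleinian group that is quasiconformally conjugate to a Fuchsian group of finite coarea. A $\pi_1$-injective surface $F$ in $M$ is a {\em virtual fiber} if a finite-index subgroup of $\pi_1F$ is the fiber group of a finite cover of $M$ that fibers over the circle. Since $M$ has cusps, such a fiber group is free and non-abelian. We use the following theorem of Bonahon and Thurston \cite{Bon}, \cite{Thu}; see also \cite{Can}.

\begin{theorem}\label{BT}
Let $F\longrightarrow M$ be a $\pi_1$-injective map of a compact, connected, orientable surface with $\chi(F)<0$. Suppose that a non-trivial loop in $F$ is parabolic if and only if it is freely homotopic into $\partial F$. Then $F$ is QF or a virtual fiber.
\end{theorem}

\begin{definition}\label{scaffold}
Let $N$ be a connected covering space of $M$. A {\em scaffold} in $N$ is a non-empty subset $F_1'\cup F_2'\cup\Ccal$ of the following kind. The set $\Ccal$ is a finite union of components of the preimage of $\Vcal$, each a rank-$2$ cusp. Each $F_i'$ is a compact, orientable surface properly embedded in the preimage of $M^c$, with $\partial F_i'\subset\partial\Ccal$. Moreover:
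\begin{enumerate}
\item[(S1)] Each torus of $\partial\Ccal$ contains exactly one circle of $\partial F_1'$ and one of $\partial F_2'$, and these circles meet once, transversally.
\item[(S2)] Every parabolic loop in $N$ is freely homotopic into $\Ccal$.
\item[(S3)] $\Ccal$ is not the whole preimage of $\Vcal$.
\end{enumerate}
\end{definition}

The following is proved in section (\ref{construct}).

\begin{theorem}\label{exists}
For a suitable choice of $\Vcal$, some covering space of $M$ contains a scaffold.
\end{theorem}

\begin{proposition}\label{surface}
If $N$ contains a scaffold, then $N$ contains a closed, orientable, embedded, $\pi_1$-injective surface of genus at least $2$ without parabolics.
\end{proposition}

\begin{proof}
Orient $F_1'$ and $F_2'$ and extend them vertically into $\Ccal$. Intersection numbers with these two properly embedded surfaces define a homomorphism $\theta:\pi_1N\longrightarrow\ZZ^2$. By (S1) it is injective on the fundamental group of each component of $\Ccal$. By (S2) it is therefore non-zero on every parabolic.

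Choose a compact $3$-dimensional submanifold $W\subset N$ whose interior contains $F_1'\cup F_2'\cup\partial\Ccal$. The closed, oriented surface $\Sigma=\partial(W\cup\Ccal)$ misses the scaffold, so $\theta$ vanishes on every loop in $\Sigma$. By (S3) there is a proper line in $N$ with one end a vertical ray in $\Ccal$ and the other a vertical ray outside $\Ccal$. Its intersection number with $\Sigma$ is $\pm1$, so $[\Sigma]\ne0$ in $H_2(N)$.

Compress $\Sigma$ in $N$ as far as possible. This preserves $[\Sigma]$, and every loop in the new surface is homotopic to a loop in the old one. Since $\pi_2N=0$, some component $S$ of the result is not a sphere. By the loop theorem $S$ is $\pi_1$-injective. It has no parabolics because $\theta$ vanishes on it. In particular it is not a torus.
\end{proof}

Projecting $S$ to $M$ gives a $\pi_1$-injective immersion. The group $\pi_1S$ is not virtually free, so $S$ is not a virtual fiber, and it is QF by (\ref{BT}). Thus (\ref{exists}) implies (\ref{main}).

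\section{Coverings of surfaces with marked boundary}

This section concerns only surfaces. Covering spaces here need not be connected. We use the elementary fact that every even permutation in the symmetric group $S_n$ is the commutator of two elements of $S_n$; see Ore \cite{Ore}.

\begin{theorem}[completion theorem]\label{completion}
Let $F$ be a compact, connected, orientable surface of positive genus with boundary circles $c_1,\dots,c_k$, where $k\ge2$. Let $\hat F$ be a covering space of $F$, and let $X\subset\partial\hat F$ be a finite set of {\em marked points}. Suppose:
\begin{enumerate}
\item[(M1)] Each component of $\partial\hat F$ is a line, and contains at most one marked point.
\item[(M2)] There is a marked point over each $c_j$, and $|X|$ is even.
\end{enumerate}
Then every compact set $Y$ with $X\subset Y\subset\hat F$ embeds in a finite cover $F'$ of $F$, compatibly with the projections to $F$, so that each circle of $\partial F'$ contains exactly one marked point.
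\end{theorem}

\begin{proof}
Cut $F$ into a disc along disjoint proper arcs, each of which joins two {\em different} boundary circles. To find such arcs when $F$ has genus $g$, identify opposite sides of a $(4g+2)$-gon. This gives a closed surface of genus $g$ with two vertices, and every edge joins one to the other. Add $k-2$ vertices along one edge, and delete a small disc around each vertex.

Let $E\subset F$ be a one-holed torus that meets each $c_j$ in a single arc $I_j$. It is obtained by joining a handle to the boundary circles with $k$ disjoint bands. Number the $c_j$ so that the oriented circle $\partial E$ runs through $I_1,\dots,I_k$ in order. By general position, $E$ meets each cutting arc in finitely many components.

\medskip
\noindent{\bf Step 1: spacers.} Let $q$ be a large prime. There is a homomorphism $H_1(F)\longrightarrow\ZZ/q$ that kills $H_1(E)$ and sends $c_1,\dots,c_k$ to $1,\dots,1,1-k$. The associated cyclic cover has just one boundary circle over each $c_j$, and contains $q$ disjoint lifts of $E$.

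Given a cutting arc $a$, let $G_a$ be this cover cut open along one lift of $a$. Since $q$ is large, that lift misses some lift of $E$. Choose one and call it the {\em handle} of $G_a$. Each boundary circle has been cut at most once, because the ends of $a$ lie on different circles. Hence {\em the part of $G_a$ lying over $c_j$ is connected and meets the handle}, for every $j$.

\medskip
\noindent{\bf Step 2: a first completion.} The cover $\hat F$ is tiled by lifts of the disc. Enlarge $Y$ to a finite union of tiles, so that its frontier consists of lifts of cutting arcs. Each tile has one edge over each of the two sides of $a$. Therefore the frontier contains as many lifts of $a$ with $Y$ on their left as with $Y$ on their right. Pair these off and glue a copy of $G_a$ between the members of each pair. Doing this for every $a$ gives a finite cover $F_0$ of $F$ that contains $Y$.

If $F_0$ has degree $d$, then $|\partial F_0|\equiv\chi(F_0)\equiv dk\pmod 2$. So if $F_0$ has an odd number of boundary circles, then $k$ is odd. In that case add a disjoint copy of $F$, with handle $E$. Now $|\partial F_0|$ is even.

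Let $E_1,\dots,E_n\subset F_0\setminus Y$ be the handles. By (M1), each component of $Y\cap\partial F_0$ is an arc with at most one marked point. On leaving such an arc, $\partial F_0$ enters a spacer, and by Step 1 it meets the handle of that spacer before leaving it. Thus every circle of $\partial F_0$ meets a handle, and deleting the handles from the preimage of $c_j$ leaves $n$ arcs, {\em each with at most one marked point}. Label these arcs so that arc $m$ starts on $E_m$. It ends on $E_{\sigma_j(m)}$ for some $\sigma_j\in S_n$. The cycles of $\sigma_j$ correspond to the circles over $c_j$.

\medskip
\noindent{\bf Step 3: regluing.} By (M2), at least one of the $n$ arcs over $c_j$ is marked. Choose $\tau_j\in S_n$ so that every cycle of $\tau_j\sigma_j$ contains exactly one marked arc. A permutation with $c$ cycles has sign $(-1)^{n-c}$. The $\sigma_j$ have $|\partial F_0|$ cycles altogether and the $\tau_j\sigma_j$ have $|X|$. Both numbers are even, so $\tau_k\cdots\tau_1$ is even, and hence is a commutator.

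Form an $n$-sheeted cover of $\partial E$ by taking $n$ numbered copies of $\partial E\setminus\bigcup I_j$ and joining sheet $m$ to sheet $\tau_j(m)$ across $I_j$. Its monodromy is $\tau_k\cdots\tau_1$. Since $\partial E$ represents the commutator of a free basis of $\pi_1E$, this cover extends over $E$.

Remove $E_1,\dots,E_n$ from $F_0$ and glue in this cover of $E$, matching the numbered sheets along the frontier. The result is a finite cover $F'$ of $F$ that still contains $Y$. Over $c_j$, arc $m$ is now followed by arc $\tau_j\sigma_j(m)$. So each circle of $\partial F'$ contains exactly one marked point.
\end{proof}

\section{The intersection of two quasi-Fuchsian surfaces}

Here we study two surfaces that cross in $M$. The main result (\ref{undistorted}) says that the union in $\HH^3$ of two intersecting lifts and their horoballs is undistorted. We then describe the covering spaces to which the completion theorem will be applied.

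\begin{definition}\label{pair}
A {\em transverse pair} consists of two compact, orientable, possibly disconnected surfaces $F_1,F_2$, each properly embedded in $M^c$, such that:
\begin{enumerate}
\item[(T1)] Each component is $\pi_1$-injective and QF, with only peripheral parabolics. It has positive genus and at least two boundary circles.
\item[(T2)] Both surfaces meet every torus of $\partial M^c$. They meet it in Euclidean geodesics, and their slopes there are different.
\item[(T3)] $F_1$ and $F_2$ are transverse, and are vertical near $\partial M^c$.
\end{enumerate}
\end{definition}

Fix a transverse pair. A {\em sheet of type $i$} is a component of the preimage of $F_i$ in $\HH^3$, and a {\em ball} is a component of the preimage of $\Vcal$. Sheets and balls are both called {\em pieces}.

A sheet meets a ball in at most one line, since the stabilizers of two boundary lines of a sheet do not commute. By (T2), if sheets of different types meet the same ball, then the three pieces have exactly one common point.

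Let $\bar P$ be the sheet $P$ extended vertically into the balls it meets. The group $\stab(P)$ is geometrically finite, with cusps corresponding to $\partial P$, so $\bar P$ is a finite Hausdorff distance from the convex hull of its limit set. There are finitely many $\Gamma$-orbits of sheets. Hence there is $\kappa$ such that, for every $P$, each geodesic segment with endpoints in $\bar P$ stays within $\kappa$ of $\bar P$.

Put $D=2\kappa+5$. Once and for all, shrink the cusps by distance $D+1$ and extend the $F_i$ vertically to match. This does not change $\bar P$ or $\kappa$, and it ensures:
\begin{equation}\tag{$*$}
\mbox{A piece that comes within $D$ of a ball meets that ball.}
\end{equation}

\begin{lemma}\label{finite}
There is a non-decreasing function $\phi$, with $\phi(t)\ge t$, such that:
\begin{enumerate}
\item[(F1)] Two points of one piece that are at most $t$ apart are joined in that piece by a path of length at most $\phi(t)$.
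\item[(F2)] Let $x$ lie on a sheet. If some pieces have a common point and each comes within $t$ of $x$, then they have a common point within $\phi(t)$ of $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Balls are convex, which gives (F1) for them. In the other cases there is a given point on a sheet, and we use $\Gamma$ to move it into a fixed compact set. The closed $t$-neighborhood of this set meets only finitely many pieces, each in a compact set. Both bounds follow.
\end{proof}

Let $P^+$ denote the union of the sheet $P$ and the balls that it meets. A {\em cross} is a set $P^+\cup Q^+$, where $P$ and $Q$ are sheets that intersect. We allow $P=Q$.

\begin{proposition}\label{undistorted}
There is $\lambda\ge1$ such that any two points $x,y$ of any cross $U$ are joined in $U$ by a path of length at most $\lambda\, d(x,y)+\lambda$.
\end{proposition}

\begin{proof}
Let $U=P^+\cup Q^+$. Join $x$ to $y$ by a broken geodesic of at most four segments, each of which has both endpoints in $P$, or in $Q$, or in one ball of $U$. These segments stay within $\kappa$ of $U$. Triangles in $\HH^3$ are $1$-thin, so $[x,y]$ stays within $\kappa+2$ of $U$. Hence there are points $x=x_0,\dots,x_n=y$ in $U$ with $n\le d(x,y)+1$ and $d(x_j,x_{j+1})\le D$.

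Choose pieces $A,A'$ of $U$ containing $x_j$ and $x_{j+1}$. They intersect: by hypothesis if both are sheets, and by $(*)$ otherwise. If $A=A'$, apply (F1). If not, one of them is a sheet, so by (F2) some point of $A\cap A'$ is within $\phi(D)+D$ of both $x_j$ and $x_{j+1}$. Apply (F1) in $A$ and in $A'$. In both cases $x_j$ is joined to $x_{j+1}$ in $U$ by a path of length at most $\lambda=2\phi(\phi(D)+D)$.
\end{proof}

Let $J=F_1\cap F_2$. This is a compact $1$-manifold, and $\partial J=\partial F_1\cap\partial F_2$. For $i=1,2$ define
$$\hat F_i=\{(Q_1,Q_2,x)\ :\ Q_1\cap Q_2\ne\emptyset,\ x\in Q_i\}/\Gamma,$$
where $Q_1$ and $Q_2$ range over the sheets of types $1$ and $2$. This is a covering space of $F_i$, with components $Q_i/(\stab Q_1\cap\stab Q_2)$. A point over $J$ lies on exactly one sheet of each type. So the classes $[Q_1,Q_2,x]$ with $x\in Q_1\cap Q_2$ form a copy of $J$ in $\hat F_i$, which we identify with $J$.

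\begin{lemma}\label{covers}
For every $r>0$ there is a finite cover $F_i'$ of $F_i$, and an embedding $e_i$ of the closed $r$-neighborhood of $J$ in $\hat F_i$ into $F_i'$ that is compatible with the projections to $F_i$, such that each circle of $\partial F_i'$ contains exactly one point of $e_i(\partial J)$.
\end{lemma}

\begin{proof}
The neighborhood is taken in the path metric of $\hat F_i$, so it is compact. We apply (\ref{completion}) over each component of $F_i$, marking the points of $\partial J$.

A circle in $\partial\hat F_i$ would give a parabolic preserving sheets $Q_1,Q_2$ of both types. By (T1) it would preserve a boundary line of each. These would be parallel lines on one horosphere, contrary to (T2). So the components of $\partial\hat F_i$ are lines. Each has at most one marked point, because a boundary line of a sheet meets a given sheet of the other type at most once. This proves (M1).

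By (T2), every circle of $\partial F_i$ meets $\partial J$. The points of $\partial J$ on a component of $F_i$ are paired by the arcs of $J$. This proves (M2).
\end{proof}

\section{Constructing scaffolds}\label{construct}

We first recall why transverse pairs exist. We then glue together the covers given by (\ref{covers}), and show in (\ref{section}) that the result looks locally like a cross. Theorem (\ref{exists}) follows from this.

The next result is essentially due to Culler and Shalen \cite{CS2} and Cooper and Long \cite{CL}. The proof is the known one, as in \cite{MZ2} and \cite{BC3}, with a finite cover added at the end.

\begin{proposition}\label{slopes}
Some finite cover of $M$ contains a transverse pair.
\end{proposition}

\begin{proof}
Choose a slope $\alpha_j$ on each torus $T_j$ of $\partial M^c$. By Thurston's Dehn surgery theorem \cite{Thu}, \cite[Appendix B]{BP}, the functions $\tr\alpha_j$ are local coordinates on the $SL(2,{\mathbb C})$ character variety near the character $\chi_0$ of a lift of the holonomy. So there is an irreducible curve through $\chi_0$ on which the functions $\tr^2\alpha_j$ are all equal and are not constant. They have a pole at some ideal point of the curve.

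By \cite[\S2]{CS1}, this ideal point gives an action of $\Gamma$ on the tree of $SL_2$ of a discretely valued field, in which no $\alpha_j$ fixes a vertex. It also gives a properly embedded, orientable, $\pi_1$-injective surface $F\subset M^c$, with no spheres or boundary-parallel components, such that the group of each component of $M^c\setminus F$ fixes a vertex. Thus $F$ meets every $T_j$, in a slope different from $\alpha_j$. Discard the closed components. The others have negative Euler characteristic, because $M$ is hyperbolic.

If a non-peripheral loop in $F$ is parabolic, then there is an embedded annulus, with interior disjoint from $F$, that joins an essential non-peripheral curve in $F$ to a curve in $\partial M^c\setminus\partial F$. This is a standard consequence of the annulus theorem; see \cite[Lemma 2.1]{CL}, and \cite[\S2]{MZ2} for disconnected $F$. Surgery along the annulus replaces the group of a component by the groups of essential subsurfaces, each with $\chi<0$. It preserves $\chi(F)$ and the slopes, and adds two boundary circles. Since $|\partial F|\le-3\chi(F)$, finitely many surgeries remove all non-peripheral parabolics.

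Suppose a component of $F$ is a virtual fiber. Then some fiber group $A$ fixes a vertex. A power of $\alpha_1$ normalizes $A$, so the subtree fixed by $A$ contains the axis of $\alpha_1$. Thus $A$ fixes an end of the tree, and is triangular over the completed field. Its commutators then have trace $2$ along the curve, and so at $\chi_0$. This is impossible for a non-abelian free subgroup of $\Gamma$. By (\ref{BT}), every component of $F$ is QF.

Put $F_1=F$. Repeat the construction with the slopes of $F_1$ in place of the $\alpha_j$ to obtain $F_2$. An isotopy gives (T2) and (T3).

Since $\Gamma$ is residually finite, there is a finite regular cover of $M$ in which each component $R$ of $F_i$ is covered with non-abelian deck group $G$, and each circle of $\partial R$ with degree at least $3$. As $G$ is not cyclic, this cover of $R$ has at least two boundary circles. Capping them off gives a closed surface of Euler characteristic at most $|G|(\chi(R)+|\partial R|/3)\le0$, so the genus is positive. The preimages of $F_1$ and $F_2$ form a transverse pair.
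\end{proof}

Replace $M$ by this cover, and fix $\Vcal$, $\phi$ and $\lambda$ as in section 3. Given $r>0$, take the covers $F_1',F_2'$ of (\ref{covers}) and glue $e_1(J)$ to $e_2(J)$. We continue to write $J$ for the common image.

Each $v\in\partial J$ lies on one circle of $\partial F_1'$ and one of $\partial F_2'$. These represent independent elements $a,b$ of the fundamental group of a cusp of $M$. Let $C_v$ be the cover of that cusp with group $\langle a,b\rangle$. The two circles lift to simple closed geodesics in $\partial C_v$ that meet only at a point over $v$. Attach $C_v$ along them. By (\ref{covers}), every boundary circle is used exactly once. We obtain a space
$$Z=F_1'\cup F_2'\cup\bigcup_{v\in\partial J}C_v$$
with a natural map to $M$.

Let $\tilde Z$ be a component of the fiber product $Z\times_M\HH^3$, and let $f:\tilde Z\longrightarrow\HH^3$ be the projection. Give $\tilde Z$ the path metric in which $f$ preserves lengths. It is complete and locally compact, so any two points are joined by a shortest path.

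The {\em sheets} and {\em balls} of $\tilde Z$ are the components of the preimages of the $F_i'$ and the $C_v$. Distinct balls are disjoint, as are distinct sheets of the same type. Each is mapped by $f$ homeomorphically onto a piece in $\HH^3$, because those pieces are simply connected. The sheets that meet a ball draw a grid of parallelograms on its boundary. Define $P^+\subset\tilde Z$ as before. Distinct boundary lines of $fP$ lie on distinct balls, so $f$ maps $P^+$ homeomorphically onto $(fP)^+$.

\begin{lemma}\label{rule}
Suppose that distinct sheets $P_1,P_2$ of $\tilde Z$ meet at $z$, and that $w\in P_1\cup P_2$ satisfies $\phi(d(fz,fw))\le r$. If $w$ lies on two sheets of $\tilde Z$, or if $fw\in fP_1\cap fP_2$, then $w\in P_1\cap P_2$.
\end{lemma}

\begin{proof}
Say $P_i$ has type $i$, and put $Q_i=fP_i$ and $y=fw$. If $y\in Q_i$, then by (F1) it is joined to $fz$ by a path in $Q_i$ of length at most $r$. Lifting this path from $z$ shows that the point of $P_i$ over $y$ is
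$$(e_i[Q_1,Q_2,y],\,y).$$
Since $e_i$ is injective, the first coordinate lies in $J$ if and only if $y\in Q_1\cap Q_2$. So either hypothesis gives $y\in Q_1\cap Q_2$. The formula then yields the same point for $i=1$ and $i=2$.
\end{proof}

\begin{lemma}\label{section}
Given $L>0$, the following holds for all sufficiently large $r$. Let $\gamma$ be a path in $\tilde Z$ of length at most $L$, and let $O\subset\HH^3$ be the closed $L$-neighborhood of the initial point of $f\gamma$. Then there are a cross $U$ and a continuous section $s:U\cap O\longrightarrow\tilde Z$ of $f$ whose image contains $\gamma$.
\end{lemma}

\begin{proof}
Put $t=2L+2\phi(L)$ and take $r\ge\phi(\phi(t))$. Then (\ref{rule}) applies whenever $d(fz,fw)\le\phi(t)$. If $\gamma$ meets at most one sheet, then it lies in some $P^+$, and we take $U=(fP)^+$.

Otherwise, call two distinct sheets {\em neighbors} if they meet at a point of $\gamma$, or if both meet one ball at points of $\gamma$. Since $\gamma$ is connected, any two sheets that it meets are joined by a chain of neighbors.

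\medskip
\noindent{\bf Claim 1.} {\em Neighbors $P,P'$ meet at a point whose image is within $\phi(L)$ of $f\gamma$.}

We may assume that both meet a ball $B$ at points of $\gamma$. If their types differ, then their lines cross on $\partial B$. The image of the crossing is the only common point of $fP$, $fP'$ and $fB$, so (F2) gives the bound.

Suppose their types agree. Then their lines are parallel, so in $\HH^3$ each point of one line is within $L$ of the other. A sheet $R$ of the other type crosses these lines, at $z\in P$ and $w\in P'$ say. By (F2), applied to $fR$, $fP'$ and $fB$, we have $d(fz,fw)\le\phi(L)$. Now (\ref{rule}), applied to $P$ and $R$, gives $w\in P$. Thus $P=P'$, a contradiction.

\medskip
\noindent{\bf Claim 2.} {\em A sheet has at most one neighbor.}

Let $P'$ and $P''$ be neighbors of $P$. Claim 1 gives $z\in P\cap P'$ and $w\in P\cap P''$ with $d(fz,fw)\le t$. By (\ref{rule}) we have $w\in P'$. Since $P'$ and $P''$ have the same type, they are equal.

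\medskip
It follows that $\gamma$ meets exactly two sheets $P_1,P_2$, and lies in $P_1^+\cup P_2^+$. These sheets meet at a point $z$ such that every point of $O$ is within $t$ of $fz$. Put $U=(fP_1)^+\cup(fP_2)^+$, and let $s_i:(fP_i)^+\longrightarrow P_i^+$ be inverse to $f$. It remains to check that $s_1(y)=s_2(y)$ at each $y\in O$ where both are defined.

If $y$ lies in no ball, then $y\in fP_1\cap fP_2$ and this is (\ref{rule}). If $y$ lies in a ball $B$, then both $fP_i$ meet $B$. By (F2), the common point $y'$ of these three pieces is within $\phi(t)$ of $fz$, so $s_1(y')=s_2(y')$ by (\ref{rule}). The balls $s_1(B)$ and $s_2(B)$ therefore coincide, and $s_1(y)=s_2(y)$.
\end{proof}

Call a path in $\HH^3$ a {\em $\lambda$-quasigeodesic} if every subpath has length at most $\lambda d+\lambda$, where $d$ is the distance between the endpoints of the subpath. We use the stability of local quasigeodesics \cite[Chapitre 3]{CDP}: {\em for each $\lambda\ge1$ there are $L\ge\mu\ge1$ such that, if all subpaths of length at most $L$ of a path in $\HH^3$ are $\lambda$-quasigeodesics, then the path is a $\mu$-quasigeodesic and is within Hausdorff distance $\mu$ of the geodesic joining its endpoints.}

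\begin{proof}[Proof of (\ref{exists})]
Take these constants $L,\mu$ for the $\lambda$ of (\ref{undistorted}). They do not depend on $r$. Let $r$ be large enough for (\ref{section}).

Let $\gamma$ be a shortest path in $\tilde Z$ of length at most $L$, and take $U$, $O$ and $s$ from (\ref{section}). Then $f\gamma$ is a shortest path in $U$, since a shorter one would stay in $O$ and could be lifted by $s$. By (\ref{undistorted}), $f\gamma$ is a $\lambda$-quasigeodesic. Hence the image of {\em every} shortest path in $\tilde Z$ is a $\mu$-quasigeodesic. For all $z,w\in\tilde Z$ we obtain:
\begin{enumerate}
\item[(Q1)] $d_{\tilde Z}(z,w)\le\mu\,d(fz,fw)+\mu$.
\item[(Q2)] The geodesic $[fz,fw]$ stays within $\mu$ of $f\tilde Z$.
\end{enumerate}

If $fz=fw$, then by (Q1) a path of length at most $L$ joins $z$ to $w$. By (\ref{section}) both points lie in the image of one section, so $z=w$. Thus $f$ is injective. Let $H\subset\Gamma$ be the stabilizer of $\tilde Z$. Then the component $\tilde Z/H$ of $Z$ injects into $N=\HH^3/H$. We check that its image is a scaffold. Condition (S1) holds by construction.

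A parabolic $h\in H$ preserves some ball $B\subset\HH^3$. For $x\in f\tilde Z$, the geodesics $[x,h^nx]$ go arbitrarily deep into $B$ as $n\to\infty$. By (Q2), $f\tilde Z$ meets the interior of $B$, so $B$ is the image of a ball of $\tilde Z$. This proves (S2).

Since $\partial M^c$ is compact, there is $\delta$ such that every point on the boundary of a ball in $\HH^3$ is within $\delta$ of a different ball. Let $z$ be the center of a parallelogram of the grid on a ball $B$ of $\tilde Z$. Its sides have length at least $2r$, because $e_i$ is injective, and its angles do not depend on $r$. A path in $\tilde Z$ can leave $B$ only through the grid. So if $r$ is large, every point of $\tilde Z$ within $\mu\delta+\mu$ of $z$ lies in $B$. By (Q1), every point of $f\tilde Z$ within $\delta$ of $fz$ lies in $fB$. Hence some ball of $\HH^3$ is not contained in $f\tilde Z$. This proves (S3).
\end{proof}

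\section{Comparison with earlier proofs}\label{compare}

The plan of gluing covers of two Culler--Shalen surfaces to covers of the cusps is due to Masters and Zhang \cite{MZ1}, \cite{MZ2}. Baker and Cooper \cite{BC3} introduced the requirement that each boundary circle carry exactly one crossing, and we have also taken from them the use of intersection numbers to exclude parabolics. Both proofs rely on (\ref{BT}) and on the two surfaces in (\ref{slopes}), as ours does. The simplifications concern the three steps that follow.

\medskip
\noindent{\bf The covers.} In \cite{BC3} these are obtained from the conservative separability theorem \cite{BC2} and the spider theorem. The latter is proved by a sequence of preparatory covers, followed by an induction that uses covers of degrees $2$ and $3$ and invokes conservative separability at each stage. Here there is one completion and one regluing. The ingredients of (\ref{completion}) have precedents. The cyclic cover in Step 1, and the operation of cutting and cross-joining covers, appear in \cite{BC2}. The pairing in Step 2 is Stallings' proof of M.~Hall's theorem \cite{Sta}. Commutators are the usual means of extending a cover from the boundary of a surface \cite{EKS}, \cite{DR}. What we add is the placement of handles between the marked points, after which all the boundary circles can be prescribed at once.

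\medskip
\noindent{\bf The gluing.} The earlier proofs glue convex $3$-manifolds. In \cite{BC3} this requires a description of the intersections of convex cores, their approximation by surfaces using quasiconformal maps, and repeated use of the convex combination theorem \cite{BC1}. The thickening needed there grows with the number of pieces, so that number has to be controlled too. Here the covers $\hat F_i$ take the place of those intersections, and we do not even need to know that $\stab Q_1\cap\stab Q_2$ is finitely generated. The passage from local to global quasigeodesics is a familiar tool in combination theorems; see for example \cite{Git}. It is applied once, and its constants do not involve the number of pieces.

\medskip
\noindent{\bf The closed surface.} We do not compute $H$ or prove that a particular surface is incompressible. As in \cite{CLR}, it is enough to compress a surface that is embedded in a covering space. The cost is that we do not obtain the explicit convex manifold of \cite{BC3}, which (\ref{main}) does not require.

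\medskip
The theorems of \cite{CF} and \cite{KW} give ubiquitous families of closed QF surfaces, and we make no such claim. The proof in \cite{CF} combines the Kahn--Markovic theorem with the gluing of \cite{BC3}, while \cite{KW} extends the dynamical methods of \cite{KM} to cusped manifolds.

\end{document}
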